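# The Smallest P.C.F. Self-Similar Sets with no Self-Similar Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Peirone proved that a fractal triple with three vertices always carries a self-similar energy, and he found one with twenty vertices which does not. We determine the exact threshold. Every fractal triple with at most five vertices has a regular self-similar energy, and for every $N\ge 6$ there is one with $N$ vertices and no self-similar energy. For arbitrary connected P.C.F. self-similar sets, existence always holds up to four vertices and can fail for every $N\ge5$. It can also fail on a set generated by two maps.*

## 1. Introduction.

Analysis on a self-similar fractal starts from an energy, that is, a Dirichlet form which is a weighted sum of its copies on the cells. For the P.C.F. self-similar sets of Kigami ([3], [4]), finding it is a finite-dimensional problem. Such a set has a finite boundary $V^{(0)}$, whose $N$ points we call *vertices*. One looks for an *eigenform*: an irreducible Dirichlet form on $V^{(0)}$ which is an eigenvector of a nonlinear renormalization operator. This operator depends on positive weights attached to the cells.

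When the weights are prescribed, existence was proved by Lindstrøm [5] on nested fractals, and general criteria are due to Sabot [12] and Metz [6]; see also [11]. When the weights may be chosen, one speaks of a *G-eigenform*, or of a harmonic structure. Hambly, Metz and Teplyaev [1] and Peirone [8] found G-eigenforms under connectivity and separation hypotheses.

Peirone works with *fractal triples*, in which every vertex is fixed by one of the maps and lies in no other cell. In this class he proved that a G-eigenform exists when $N=3$ [7], and that one always exists if the generating maps may be changed [9]. In [10] he showed that for the given maps the answer can be negative, by an example with twenty vertices. This leaves the following question.

*What is the least number of vertices for which a G-eigenform can fail to exist?*

We answer it both for fractal triples and in Kigami's generality.

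**(A)** *Every fractal triple with $N\le5$ has a regular G-eigenform. For every $N\ge6$ there is a fractal triple with $N$ vertices and no G-eigenform.*

**(B)** *Every connected P.C.F. self-similar set with $N\le4$ has a G-eigenform. For every $N\ge5$ there is one with $N$ vertices and no G-eigenform.*

The examples are in Section 3. Those for (A) are generated by Euclidean similarities of ratio $1/2$. We also give an example with only two maps. Section 4 contains a fixed point lemma in which the weights depend on the form. The existence parts of (A) and (B) are deduced from it in Sections 5 and 6. The former is a special case of a criterion valid for every $N$ (Theorem 5.1).

Two ideas are borrowed. Our first example uses the device of [10]: pairs of adjacent cells constrain the weights, and the constraint is then tested on distant vertices. The fixed point lemma is a variant of the argument of [11], and rests on the comparison of two growth rates at a reducible form, which goes back to [12] and [6].

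## 2. Definitions and Notation.

The discrete setting follows [2] and [10]. Let $V^{(0)}=\{P_1,\dots,P_N\}$, $N\ge2$, be a subset of a finite set $V^{(1)}$. Let $\psi_1,\dots,\psi_k:V^{(0)}\to V^{(1)}$ be one-to-one maps whose images $V_i=\psi_i(V^{(0)})$, the *cells*, cover $V^{(1)}$. We always assume that the intersection graph of the cells is connected. These data form a *fractal triple* if, in addition, $k\ge N$ and
$$\psi_j(P_j)=P_j,\qquad P_j\notin V_i\ \text{ for } i\ne j\qquad(j=1,\dots,N).\tag{2.1}$$

Now let $K$ be a compact metrizable space with continuous injections $\psi_1,\dots,\psi_k:K\to K$. Suppose there is a continuous surjection $\pi:\{1,\dots,k\}^{\mathbb N}\to K$ with $\pi(i\omega)=\psi_i(\pi(\omega))$. The *critical set* is
$$\mathcal C=\pi^{-1}\Big(\bigcup_{i\ne h}\psi_i(K)\cap\psi_h(K)\Big).$$
We call $K$ a *P.C.F. self-similar set* if $\mathcal P=\bigcup_{n\ge1}\sigma^n(\mathcal C)$ is finite, where $\sigma$ is the shift. Then $V^{(0)}=\pi(\mathcal P)$ and $V^{(1)}=\bigcup_i\psi_i(V^{(0)})$. Our connectedness assumption is equivalent to the connectedness of $K$ ([4], Section 1.6).

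For a word $w$ of length $n$, put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$ and call $\psi_w(K)$ an *$n$-copy*. We will use three facts.

- **(K1)** The largest diameter of an $n$-copy tends to $0$.
- **(K2)** $\psi_w(K)\cap\psi_{w'}(K)=\psi_w(V^{(0)})\cap\psi_{w'}(V^{(0)})$ for distinct words of equal length.
- **(K3)** There is $L$ such that, for every $n$, each point lies in at most $L$ $n$-copies.

For the first two see [4], Section 1.3. For the third, if $\pi^{-1}(x)$ has several elements, then deleting their longest common prefix maps them injectively into the finite set $\mathcal C$.

Let $\mathcal D$ be the set of forms
$$E(u)=\sum_{\{X,Y\}\subseteq V^{(0)}}c_{\{X,Y\}}(E)\,\big(u(X)-u(Y)\big)^2,\qquad c_{\{X,Y\}}(E)\ge0,$$
where the sum is over pairs of distinct vertices. If $v$ is defined on a larger set, $E(v)$ means $E(v|_{V^{(0)}})$. The *components* of $E$ are those of the graph formed by the pairs with positive coefficient. The form is *irreducible*, written $E\in\widetilde{\mathcal D}$, if it has a single component. We denote by $|E|$ the sum of the coefficients, and put $\Delta=\{E\in\mathcal D:|E|=1\}$.

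For $a\in W:=\,]0,+\infty[^k$ define
$$S_a(E)(v)=\sum_{i=1}^k\frac1{a_i}E(v\circ\psi_i),\qquad \Lambda_a(E)(u)=\inf\big\{S_a(E)(v):v\in\mathbb R^{V^{(1)}},\ v=u\text{ on }V^{(0)}\big\}.$$
Thus the weights $r_i$ of [10] are our $1/a_i$. It is standard that $(a,E)\mapsto\Lambda_a(E)$ maps $W\times\widetilde{\mathcal D}$ continuously into $\widetilde{\mathcal D}$.

A *G-eigenform* is a form $E\in\widetilde{\mathcal D}$ such that $\Lambda_a(E)=\rho E$ for some $a\in W$ and $\rho>0$. It is *regular* if this holds with $\rho a_i<1$ for all $i$. Replacing $a$ by $\rho a$, we can always take $\rho=1$.

The *effective resistance* of $E\in\widetilde{\mathcal D}$ is given by $R(X,X)=0$ and, for $X\neq Y$,
$$R(X,Y)^{-1}=\min\{E(u):u(X)=0,\ u(Y)=1\}.$$
It is a metric ([4], Section 2.1). We write $R_{jh}=R(P_j,P_h)$. Let $\widehat R$ be the effective resistance of $S_a(E)$ on $V^{(1)}$. By definition, its restriction to $V^{(0)}$ is the effective resistance of $\Lambda_a(E)$, and
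$$\widehat R(\psi_iX,\psi_iY)\le a_iR(X,Y).\tag{2.2}$$

## 3. The Examples.

In all our examples the cells are *in series*: $V_i\cap V_{i+1}$ is a single point $Q_i$ for $1\le i<k$, and $V_i\cap V_h=\varnothing$ if $|i-h|>1$. We recall the usual law for this situation.

**Lemma 3.1.** *If the cells are in series, equality holds in (2.2). Moreover,*
$$\widehat R(x,y)=\widehat R(x,Q_l)+\widehat R(Q_l,y)\qquad\text{for }x\in V_i,\ y\in V_h,\ i\le l<h.$$

*Proof.* A function on $V_i$ extends at no cost, by a constant on each side of $V_i$. This gives the first claim. For the second, we may assume $x,y\ne Q_l$. Prescribe the values $0,t,1$ at $x,Q_l,y$. The two sides of $Q_l$ are minimized independently, and the least energy is
$$t^2/\widehat R(x,Q_l)+(1-t)^2/\widehat R(Q_l,y).$$
Minimizing in $t$ gives the formula. ∎

Let $N=k\ge6$. Glue $N$ copies of $V^{(0)}$ in series by $Q_i=\psi_i(P_{\beta_i})=\psi_{i+1}(P_{\alpha_{i+1}})$, where the indices $\alpha_i,\beta_i$ are specified by
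$$\begin{gathered}Q_1=\psi_1(P_6)=\psi_2(P_6),\qquad Q_2=\psi_2(P_3)=\psi_3(P_2),\qquad Q_3=\psi_3(P_6)=\psi_4(P_1),\\ Q_4=\psi_4(P_5)=\psi_5(P_4),\qquad Q_5=\psi_5(P_1)=\psi_6(P_1),\\ Q_i=\psi_i(P_{i+1})=\psi_{i+1}(P_i)\quad(6\le i<N).\end{gathered}$$
Identify $P_j$ with $\psi_j(P_j)$. The numbers $i,\alpha_i,\beta_i$ are distinct whenever they are defined, so we obtain a fractal triple $\mathcal F_N$.

**Theorem 3.2.** *There is no G-eigenform on $\mathcal F_N$. Moreover, $\mathcal F_N$ comes from a connected P.C.F. self-similar set with exactly $N$ vertices, generated by Euclidean similarities of ratio $1/2$.*

*Proof.* Suppose $\Lambda_a(E)=E$ with $E\in\widetilde{\mathcal D}$, so that $\widehat R=R$ on $V^{(0)}$. Lemma 3.1 gives $R_{23}=(a_2+a_3)R_{23}$ and $R_{45}=(a_4+a_5)R_{45}$. Hence
$$a_2+a_3=a_4+a_5=1.$$
Put $s=\widehat R(P_1,Q_3)$ and $t=\widehat R(Q_3,P_6)$. The point $Q_3$ separates $P_1,P_2,P_3$ from $P_4,P_5,P_6$. Therefore
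$$R_{16}=s+t,\qquad R_{26},R_{36}\ge t,\qquad R_{14},R_{15}\ge s.$$
Following the cells from $P_1$ to $P_6$, we find
$$R_{16}=a_1R_{16}+a_2R_{36}+a_3R_{26}+a_4R_{15}+a_5R_{14}+a_6R_{16}>t+s,$$
a contradiction.

For the last statement, let $T\subset\mathbb R^{2N}$ be the simplex spanned by the standard basis $e_1,\dots,e_{2N}$. For $i\le N$ choose a permutation $g_i$ of $\{1,\dots,2N\}$ with
$$g_i(i)=i,\qquad g_i(\alpha_i)=i-1\ \ (i>1),\qquad g_i(\beta_i)=i+1\ \ (i<N),$$
which sends all the other elements of $\{1,\dots,N\}$ to indices greater than $N$. Define a similarity of $T$ by $\psi_i(e_h)=(e_i+e_{g_i(h)})/2$, and let $K$ be the attractor.

We have $\psi_i(T)=\{x\in T:x_i\ge1/2\}$. Thus $e_h\in K$ exactly when $h\le N$, and then its only address is $hhh\cdots$. For $i\ne h$, the sets $\psi_i(T)$ and $\psi_h(T)$ meet only at $(e_i+e_h)/2$. This point belongs to $\psi_i(K)$ exactly when $g_i^{-1}(h)\le N$, that is, when $|i-h|=1$. So the gluing is the prescribed one, with $P_j=e_j$. Every $j\le N$ occurs among the $\alpha_i,\beta_i$, hence $\pi(\mathcal P)=\{e_1,\dots,e_N\}$. ∎

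The other two examples do not satisfy (2.1). We define them by the standard quotient construction.

**Lemma 3.3.** *Let $(\xi_l,\eta_l)$ be finitely many pairs of eventually periodic sequences in $\{1,\dots,k\}^{\mathbb N}$, where $\xi_l$ and $\eta_l$ have different first letters. Suppose that all these sequences are distinct, and that no shift $\sigma^n$, $n\ge1$, of one of them is in the list. Identify $w\xi_l$ with $w\eta_l$ for every finite, possibly empty, word $w$. The quotient is a P.C.F. self-similar set whose critical set is the given list, and $\pi$ is one-to-one on $\mathcal P$.*

*Proof.* A sequence has at most one representation $w\zeta$ with $\zeta$ in the list, and the proper shifts of the listed sequences have none. So we have an equivalence relation with classes of at most two elements, and these shifts form singleton classes.

The relation is closed. Indeed, along a convergent sequence of identified pairs, either the length of $w$ tends to infinity and the two limits coincide, or a subsequence is constant. Hence the quotient is compact and metrizable. The maps $\omega\mapsto i\omega$ descend to continuous maps, which are one-to-one because $\xi_l$ and $\eta_l$ begin differently. Finally, two identified sequences have different first letters exactly when $w$ is empty. ∎

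A bar over a word denotes its periodic repetition.

**Theorem 3.4.** *There is a connected P.C.F. self-similar set with five vertices and no G-eigenform.*

*Proof.* Apply Lemma 3.3 with $k=3$ to the pairs $(1\overline3,\ 2\overline{13})$ and $(2\overline{31},\ 31\overline2)$. The vertices are
$$P_1=1\overline2,\quad P_2=\overline{13},\quad P_3=\overline2,\quad P_4=\overline{31},\quad P_5=\overline3.$$
They equal, in this order, $\psi_1(P_3),\psi_1(P_4),\psi_2(P_3),\psi_3(P_2),\psi_3(P_5)$. The cells are in series, with $Q_1=\psi_1(P_5)=\psi_2(P_2)$ and $Q_2=\psi_2(P_4)=\psi_3(P_1)$.

If $\Lambda_a(E)=E$ with $E\in\widetilde{\mathcal D}$, Lemma 3.1 gives
$$R_{12}=a_1R_{34},\qquad R_{34}=a_2R_{34}+a_3R_{12},\tag{3.1}$$
$$R_{23}=a_1R_{45}+a_2R_{23},\qquad R_{45}=a_3R_{25},\tag{3.2}$$
$$R_{24}=a_1R_{45}+a_2R_{24}+a_3R_{12},\qquad R_{25}=a_1R_{45}+a_2R_{24}+a_3R_{15}.\tag{3.3}$$
By (3.1), $1-a_2=a_1a_3>0$. Then (3.2) yields $R_{25}=R_{23}$.

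Now subtract the first equation of (3.2) from each equation of (3.3). The first difference gives $(1-a_2)(R_{24}-R_{23})>0$. The second then gives
$$R_{25}-R_{23}=a_2(R_{24}-R_{23})+a_3R_{15}>0,$$
a contradiction. ∎

**Theorem 3.5.** *There is a connected P.C.F. self-similar set generated by two maps with no G-eigenform.*

*Proof.* The sequence $\omega=12112\,\overline{12111}$ is not periodic, so Lemma 3.3 applies to the pair $(1\omega,2\omega)$. The vertices are $P_j=\sigma^{j-1}\omega$, $j=1,\dots,10$, and the two cells meet at $\psi_1(P_1)=\psi_2(P_1)$.

Suppose $\Lambda_a(E)=E$ with $E\in\widetilde{\mathcal D}$. Both $P_1$ and $P_6$ begin with $1211$, while $P_5=\psi_2(P_6)$ and $P_{10}=\psi_1(P_6)$. Hence
$$R_{16}=a_1^3a_2\,R(P_5,P_{10})=a_1^3a_2(a_1+a_2)R_{16}.\tag{3.4}$$
Lemma 3.1 also gives
$$R_{12}=a_1R_{12}+a_2R_{13},\qquad R_{15}=a_1R_{12}+a_2R_{16},\qquad R_{13}=a_1R_{24}=a_1a_2R_{13}+a_1^2R_{15}.$$
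The first two equations imply $a_1<1$ and $R_{15}>a_1a_2R_{13}$. The third then implies $a_1a_2+a_1^3a_2<1$. In particular $a_1^2a_2<1$, and by (3.4)
$$1=a_1\cdot a_1^3a_2+a_1^2a_2\cdot a_1a_2<a_1^3a_2+a_1a_2<1,$$
a contradiction. ∎

**Remark 3.6.** The same examples have no $p$-eigenform for any $p>1$ and any weights $r_i$. Indeed, let $E$ be the $p$-th power of a seminorm vanishing exactly on the constants. Lemma 3.1 remains true with $a_i=r_i^{-1/(p-1)}$ and with $R$ equal to the two-point minimum raised to the power $-1/(p-1)$. The non-existence proofs used only this lemma and the positivity of $R$.

## 4. A Fixed Point Lemma.

A *chain* from $x$ to $y$ in $V^{(1)}$ is a finite sequence of consecutive steps leading from $x$ to $y$, each going from a point $\psi_i(X)$ to a point $\psi_i(Y)$. Given $a\in W$ and a pseudometric $d$ on $V^{(0)}$, we assign to such a step the length $a_id(X,Y)$. Let $d_a(x,y)$ be the infimum of the total lengths of the chains from $x$ to $y$.

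Let $E\in\Delta$ and $a\in W$. An *obstruction* for $(E,a)$ is a pair $(\rho,d)$ with the following properties. The number $\rho$ is positive, $d$ is a pseudometric of diameter $1$ on $V^{(0)}$ which vanishes on each component of $E$, and
$$\rho E(v)\le S_a(E)(v)\qquad\forall\,v\in\mathbb R^{V^{(1)}},\tag{4.1}$$
$$d(X,Y)\le\rho\,d_a(X,Y)\qquad\forall\,X,Y\in V^{(0)}.\tag{4.2}$$

**Lemma 4.1.** *Let $a:\Delta\to W$ be continuous. Suppose that $(E,a(E))$ has no obstruction for any reducible $E\in\Delta$. Then $\Lambda_{a(E)}(E)=\rho E$ for some $E\in\Delta\cap\widetilde{\mathcal D}$ and $\rho>0$.*

*Proof.* Let $E_0$ be the form with all coefficients equal to $1$. Testing on characteristic functions of points shows that $|\Lambda_{a(E)}(E)|$ is bounded on $\Delta\cap\widetilde{\mathcal D}$, say by $M$. For $\varepsilon>0$, consider the forms in $\Delta$ whose coefficients are all at least $\varepsilon/(M+\varepsilon|E_0|)$. They form a nonempty compact convex set, which is mapped continuously into itself by
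$$E\mapsto\frac{\Lambda_{a(E)}(E)+\varepsilon E_0}{|\Lambda_{a(E)}(E)+\varepsilon E_0|}.$$
By Brouwer's theorem with $\varepsilon=1/n$, there are $E_n\in\Delta\cap\widetilde{\mathcal D}$ and a bounded sequence $\rho_n>0$ with
$$\Lambda_{a(E_n)}(E_n)+\tfrac1nE_0=\rho_nE_n.\tag{4.3}$$
Passing to a subsequence, $E_n\to E\in\Delta$ and $\rho_n\to\rho\ge0$. If $E$ is irreducible, then $\Lambda_{a(E)}(E)=\rho E$ by continuity. In that case $\rho>0$ and we are done.

Suppose $E$ is reducible. By (4.3),
$$\rho_nE_n(v)\le S_{a(E_n)}(E_n)(v)+E_0(v)/n,$$
and (4.1) follows in the limit.

Let $R_n$ be the effective resistance of $E_n$, and let $D_n$ be its diameter. The characteristic function of a component of $E$ has $E_n$-energy tending to $0$, so $D_n\to\infty$. Along a subsequence, $R_n/D_n$ converges to a pseudometric $d$ of diameter $1$. Since $R_n(X,Y)\le1/c_{\{X,Y\}}(E_n)$, it vanishes on the components of $E$.

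Finally, $\Lambda_{a(E_n)}(E_n)\le\rho_nE_n$. By (2.2) and the triangle inequality, $R_n\le\rho_n(R_n)_{a(E_n)}$ on $V^{(0)}$. Divide by $D_n$ and pass to the limit along each fixed chain. This gives (4.2), which forces $\rho>0$. So $(\rho,d)$ is an obstruction, contrary to the hypothesis. ∎

## 5. Existence on Fractal Triples.

In this section we assume (2.1). The *contact graph* has vertex set $\{1,\dots,N\}$. Two indices $j\ne h$ are adjacent if there is a sequence of cells from $V_j$ to $V_h$, each meeting the next, whose intermediate cells (if any) all have index greater than $N$. This graph is connected. A set of indices is *dominating* if every other index is adjacent to one of its elements.

**Theorem 5.1.** *If the contact graph of a fractal triple has a connected dominating set with at most three elements, then the triple has a regular G-eigenform.*

*Proof.* List the dominating set first, in a suitable order. Then every $j\ge2$ has a neighbour $p(j)$ with
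$$p(j)<j,\qquad p(j)\le3.$$
Put
$$w_1=20N^3,\qquad w_{j+1}=w_j^2,\qquad\delta=\frac1{10kN^3w_N}.$$
For $E\in\Delta$ let $\gamma_j=E(\chi_{\{P_j\}})$ be the sum of the coefficients at $P_j$, so that $\sum_j\gamma_j=2$. Define
$$a_j(E)=w_j\gamma_j+\delta\quad(j\le N),\qquad a_i(E)=\delta\quad(i>N).$$

*Step 1: consequences of (4.1).* Suppose $E\in\Delta$ and $\rho>0$ satisfy (4.1) with $a=a(E)$. Let $v$ be $1$ at $P_j$, $0$ at the other vertices, and $t$ on $V^{(1)}\setminus V^{(0)}$. By (2.1),
$$\rho\gamma_j\le\frac{\gamma_j}{a_j}(1-t)^2+t^2\sum_{h\le N,\ h\ne j}\frac{\gamma_h}{a_h}\le\frac{\gamma_j}{a_j}(1-t)^2+Nt^2.$$
Minimizing in $t$, we get
$$\rho\,(a_j+\gamma_j/N)\le1\qquad\text{if }\gamma_j>0.\tag{5.1}$$
Put $x_j=\rho w_j\gamma_j$. Then $x_j\big(1+\frac1{Nw_j}\big)\le1$ for every $j\le N$, whence
$$x_j\le1-\frac1{2Nw_j}.\tag{5.2}$$
Since some $\gamma_j$ is at least $2/N$, we also have $\rho\le N$.

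Regard the components of $E$ as sets of indices, and call the least index of a component its *root*. If $j$ is a root, then $\gamma_j\le\sum_{h>j}\gamma_h$. For $h>j$ we have $\rho\gamma_h\le1/w_h\le1/w_j^2$. Therefore
$$x_j\le N/w_j\qquad\text{if $j$ is a root.}\tag{5.3}$$

*Step 2: a tree on the components.* Suppose that $E$ is reducible and that $(\rho,d)$ is an obstruction for $(E,a(E))$. Let $e(j)=\max_hd(P_j,P_h)$. This number lies in $[1/2,1]$ and depends only on the component of $j$.

If $j$ and $h$ are adjacent, there is a chain from $P_j$ to $P_h$ which uses $V_j$, then distinct cells of index greater than $N$, then $V_h$. So (4.2) gives
$$d(P_j,P_h)\le x_je(j)+x_he(h)+kN\delta.\tag{5.4}$$

For each root $j\ne1$, join the component of $j$ to the component of $p(j)$ by an edge, whose *ends* are the indices $j$ and $p(j)$. The second component has a smaller root than the first. We thus obtain a tree on the components, in which roots increase as one moves away from the component of $1$.

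An end which is not a root can only be $2$ or $3$. If neither $2$ nor $3$ is a root, both belong to the component of $1$. In every case, therefore, there is a component $B$ which contains all the ends that are not roots.

*Step 3: the contradiction.* Let $e\ge1/2$ be the value of $e(\cdot)$ on $B$. Take the path in the tree from $B$ to a component at $d$-distance $e$ from $B$, and sum (5.4) over its edges. There are fewer than $N$ of them.

If all their ends are roots, (5.3) gives
$$e\le2N^2/w_1+kN^2\delta<1/2,$$
which is impossible.

Otherwise some end $i$ is not a root. It lies in $B$, so it belongs to the first edge, and $i=p(j)$ where $j$ is the other end of that edge. The path thus starts by moving away from the component of $1$, and must continue to do so. All the other ends are then roots $h\ge j>i$, for which $w_h\ge w_i^2$. By (5.2) and (5.3),
$$e\le\Big(1-\frac1{2Nw_i}\Big)e+\frac{2N^2}{w_i^2}+kN^2\delta.$$
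As $e\ge1/2$, this implies
$$1\le\frac{8N^3}{w_i}+4kN^3w_i\delta\le\frac45,$$
again impossible.

Hence there is no obstruction, and Lemma 4.1 provides $E\in\Delta\cap\widetilde{\mathcal D}$ with $\Lambda_{a(E)}(E)=\rho E$. This form satisfies (4.1), and all its $\gamma_j$ are positive. By Step 1, $\rho a_j<1$ for $j\le N$, and $\rho a_i\le N\delta<1$ for $i>N$. So $E$ is regular. ∎

**Corollary 5.2.** *Every fractal triple with $N\le5$ has a regular G-eigenform.*

*Proof.* If $N=2$, a single index is dominating. If $N\ge3$, remove the leaves from a spanning tree of the contact graph. What remains is a connected dominating set with at most $N-2\le3$ elements. ∎

Together with Theorem 3.2, this proves (A). The number three in Theorem 5.1 is also optimal, since $\{2,3,4,5\}$ is a connected dominating set for $\mathcal F_6$.

## 6. Existence on General P.C.F. Self-Similar Sets.

Now let $K$ be any connected P.C.F. self-similar set. A cell may contain several vertices and a vertex may lie in several cells, so (5.1) is no longer available. The next lemma takes its place.

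**Lemma 6.1.** *There is $\theta\in\,]0,1[$ such that, if $E\in\Delta$ and $\rho\ge0$ satisfy (4.1) with $a=(1,\dots,1)$, then $\rho\le\theta$.*

*Proof.* The set of such pairs $(E,\rho)$ is closed and $\Delta$ is compact, so it suffices to prove $\rho<1$ for each pair. Iterating (4.1) gives
$$\rho^nE(v)\le\sum_{|w|=n}E(v\circ\psi_w)\qquad\text{for every function }v:K\to\mathbb R.\tag{6.1}$$

Choose a vertex $P$ with $E(\chi_{\{P\}})>0$. Let $U_m$ be the union of the $m$-copies containing $P$. Let $Y_m$ be the set of points of $U_m$ which lie in an $m$-copy not containing $P$. Then $P\notin Y_m$, and $\#Y_m\le LN$ by (K2) and (K3). For $n\ge m$, the function $\chi_{U_m}$ is constant on every $n$-copy disjoint from $Y_m$.

Fix $q\geq1$. By (K1) we can choose $m_1<\dots<m_q$ such that $U_{m_1}\cap V^{(0)}=\{P\}$ and the sets $Y_{m_l}$ are pairwise disjoint. Then choose $n\ge m_q$ such that no $n$-copy contains two points of $\bigcup_lY_{m_l}$.

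The function $v=\frac1q\sum_l\chi_{U_{m_l}}$ equals $\chi_{\{P\}}$ on $V^{(0)}$. It is nonconstant on at most $qL^2N$ of the $n$-copies, and oscillates by at most $1/q$ on each of them. By (6.1),
$$\rho^nE(\chi_{\{P\}})\le L^2N/q.$$
For large $q$ this excludes $\rho\ge1$. ∎

Fix $\theta'\in\,]\theta,1[$ and $\delta\in\,]0,1[$ with
$$\theta'(1+2k\delta)<1.\tag{6.2}$$
Let $A\subseteq V^{(0)}$ have at least two points. Let $C_A$ be the smallest subset of $V^{(1)}$ which contains $A$ and contains every set $\psi_i(A)$ that it meets. Put
$$I_A=\{i:\psi_i(A)\subseteq C_A\},\qquad a^A_i=\begin{cases}1&\text{if }i\in I_A,\\ \delta&\text{otherwise.}\end{cases}$$
Inequalities in $W$ are meant coordinatewise. Note that $A\subseteq A'$ implies $a^A\le a^{A'}$.

Let $\Delta_A$ be the set of forms in $\Delta$ whose positive coefficients occur only on pairs contained in $A$. If $A$ is a pair, $\Delta_A$ consists of one form, denoted by $E_A$.

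**Lemma 6.2.**

*i) If $E\in\Delta_A$ and (4.1) holds with $a=a^A$, then $\rho\le\theta$.*

*ii) If a pseudometric $d$ of diameter $1$ vanishes on $A$, and (4.2) holds with $a\le a^A$, then $\rho>\theta'$.*

*iii) There is $\tau\in\,]0,1/2[$ with the following property. If $A$ is a pair, $E\in\Delta$, $c_A(E)\ge1-\tau$, and (4.1) holds with $a\ge a^A$, then $\rho\le\theta'$.*

*Proof.* i) Apply (4.1) to $v\chi_{C_A}$. Since $\psi_i(A)\cap C_A=\varnothing$ for $i\notin I_A$, we get $\rho E(v)\le\sum_{i\in I_A}E(v\circ\psi_i)$. Now use Lemma 6.1.

ii) Let $e=\max_Xd(X,A)\ge1/2$ be attained at $P$. Take a chain from $P$ to a point of $A$ which uses each cell at most once. If it uses a cell with index in $I_A$, modify it at the first such cell $V_i$: step from the entry point to a point of $\psi_i(A)$, and from there reach $A$ by steps of length zero. This is possible by the definition of $C_A$. The step in $V_i$ has length at most $e$, so in either case the total length is at most $e+k\delta$. By (4.2), $e\le\rho(e+k\delta)$. Hence $1\le\rho(1+2k\delta)$, and we conclude by (6.2).

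iii) Suppose not. Then for some pair $A$ there are forms $E_n\to E_A$ satisfying (4.1) with weights at least $a^A$ and with $\rho_n>\theta'$. They also satisfy (4.1) with $a^A$ and $\theta'$. So does their limit $E_A$, contradicting i). ∎

**Theorem 6.3.** *Every connected P.C.F. self-similar set with $N\le4$ has a G-eigenform.*

*Proof.* Let $Z$ be the closed set of reducible forms in $\Delta$. It suffices to define a continuous map $a:Z\to W$ such that no $(E,a(E))$ has an obstruction. Indeed, we can then extend each $\log a_i$ to $\Delta$ by Tietze's theorem and apply Lemma 4.1.

For each pair $A$ with $E_A\in Z$, put $a(E_A)=a^A$. By Lemma 6.2 i) and ii), there is no obstruction at $E_A$. This settles $N\le3$, since $Z$ is empty for $N=2$ and consists of the three forms $E_A$ for $N=3$.

Let $N=4$. Then $Z$ is the union of the four triangles $\Delta_T$, where $\#T=3$, and the three segments $[E_A,E_B]$, where $A,B$ are complementary pairs. Two of these seven sets can meet only at a form $E_A$. So we may define $a$ separately on each of them, provided we keep the values $a(E_A)=a^A$. Put
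$$\varphi_A(E)=\max\Big\{0,\ 1-\frac{1-c_A(E)}\tau\Big\}.$$
We have $\varphi_A(E_A)=1$, and at each $E$ at most one of these functions is positive.

*The triangles.* On $\Delta_T$ define
$$a(E)=\sum_A\varphi_A(E)\,a^A+\Big(1-\sum_A\varphi_A(E)\Big)a^T,$$
where $A$ runs over the pairs in $T$. Suppose $(\rho,d)$ is an obstruction at a form $E\in\Delta_T$ other than the $E_A$. Then $T$ is a component of $E$ and $a(E)\le a^T$, so $\rho>\theta'$ by Lemma 6.2 ii).

If some $\varphi_A(E)$ is positive, then $a(E)\ge a^A$, and Lemma 6.2 iii) gives $\rho\le\theta'$. Otherwise $a(E)=a^T$, and Lemma 6.2 i) gives $\rho\le\theta$. Both cases are contradictory.

*The segments.* Let $A,B$ be complementary pairs. Consider the graph on $V^{(1)}$ whose edges are $A$, $B$ and all the pairs $\psi_i(A)$, $\psi_i(B)$. Call its components *blocks*, and let $[A]$, $[B]$ be the blocks containing $A$, $B$.

Regard each index $i$ as a link between the block of $\psi_i(A)$ and the block of $\psi_i(B)$. The resulting multigraph is connected. Let $\Gamma$ be the set of links of a simple path from $[A]$ to $[B]$, with $\Gamma=\varnothing$ if $[A]=[B]$. Since the path is simple, we have:

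$(*)$ Among the pairs $\psi_i(A),\psi_i(B)$ with $i\in\Gamma$, at most one lies in $[A]$ and at most one lies in $[B]$.

As $C_A\subseteq[A]$ and $C_B\subseteq[B]$, the set $\Gamma$ contains at most one element of $I_A$ and at most one element of $I_B$.

Choose a continuous function $s:[E_A,E_B]\to[0,1]$ which is $1$ where $c_A\ge1-\tau$ and $0$ where $c_B\ge1-\tau$. Put $H=k/(\tau\theta')>1$, and define on the segment
$$a_i=\begin{cases}s\,a_i^A+(1-s)\,a_i^B&\text{if }i\in\Gamma,\\ \varphi_Aa_i^A+\varphi_Ba_i^B+(1-\varphi_A-\varphi_B)H&\text{if }i\notin\Gamma.\end{cases}$$
This has the required values at the endpoints, and $\sum_{i\in\Gamma}a_i\le1+k\delta$.

Suppose $(\rho,d)$ is an obstruction at an interior point $E$ of the segment. Then $d$ vanishes on $A$ and on $B$, and equals $1$ between them. Steps along the pairs $\psi_i(A)$, $\psi_i(B)$ have length zero. Following $\Gamma$, we therefore obtain a chain from a point of $A$ to a point of $B$ of length at most $1+k\delta$. By (4.2) and (6.2), $\rho>\theta'$.

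If $c_A(E)\ge1-\tau$, then $a(E)\ge a^A$, and this contradicts Lemma 6.2 iii). The same applies to $B$. Hence $c_A(E)$ and $c_B(E)$ both lie in $]\tau,1-\tau[$, and $a_i(E)=H$ for every $i\notin\Gamma$.

At least one of $A,B$ differs from all the pairs $\psi_i(A),\psi_i(B)$, $i=1,\dots,k$. Otherwise, by iteration, $A$ would be contained in an $n$-copy for every $n$, contrary to (K1). By symmetry, assume that $A$ has this property. Since $V_i=\psi_i(A)\cup\psi_i(B)$, it follows from $(*)$ that some $P\in A$ lies in no cell $V_i$ with $i\in\Gamma$. Applying (4.1) to $\chi_{\{P\}}$, we get
$$\rho\tau\le\rho\,c_A(E)\le k/H=\tau\theta'.$$
This contradicts $\rho>\theta'$. ∎

Theorems 6.3, 3.4 and 3.2 together prove (B).

## References

[1] B.M. Hambly, V. Metz, A. Teplyaev, *Self-similar energies on post-critically finite self-similar fractals*, J. London Math. Soc. (2) 74, pp. 93–112, 2006

[2] K. Hattori, T. Hattori, H. Watanabe, *Gaussian field theories on general networks and the spectral dimensions*, Progr. Theoret. Phys. Suppl. 92, pp. 108–143, 1987

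[3] J. Kigami, *Harmonic calculus on p.c.f. self-similar sets*, Trans. Amer. Math. Soc. 335, pp. 721–755, 1993

[4] J. Kigami, *Analysis on fractals*, Cambridge University Press, 2001

[5] T. Lindstrøm, *Brownian motion on nested fractals*, Mem. Amer. Math. Soc. 83, No. 420, 1990

[6] V. Metz, *The short-cut test*, J. Funct. Anal. 220, pp. 118–156, 2005

[7] R. Peirone, *Existence of eigenforms on fractals with three vertices*, Proc. Royal Soc. Edinburgh Sect. A 137, 2007

[8] R. Peirone, *Existence of eigenforms on nicely separated fractals*, in *Analysis on graphs and its applications*, Amer. Math. Soc., Providence, pp. 231–241, 2008

[9] R. Peirone, *Existence of self-similar energies on finitely ramified fractals*, J. Anal. Math. 123, pp. 35–94, 2014

[10] R. Peirone, *A p.c.f. self-similar set with no self-similar energy*, J. Fractal Geom. 6, pp. 393–404, 2019; cited here in the version arXiv:1701.07885

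[11] R. Peirone, *Fixed points of anti-attracting maps and eigenforms on fractals*, arXiv:1801.02467, 2018

[12] C. Sabot, *Existence and uniqueness of diffusions on finitely ramified self-similar fractals*, Ann. Sci. École Norm. Sup. (4) 30, pp. 605–673, 1997
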